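\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,booktabs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\arabic*$^\circ$.}

\newcommand{\h}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\Qpe}{\widetilde{Q}}
\newcommand{\Path}{\mathrm{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof that $c$-sortable words are green mutation sequences}
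\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qiu showed that a $c$-sortable word for an acyclic quiver is a green mutation sequence, and that the simples at which it tilts are the indecomposables of a finite torsion class. We give a short proof of this theorem and of the resulting descriptions of finite torsion classes, inversions, descents and cover reflections. The word is read as a sequence of moves on a queue, and the mutated quiver and the tilted heart are computed directly, one move at a time. One identity in the original statement fails at some green vertices. We determine exactly when it holds, and give a version valid at every vertex.

\medskip
\noindent\emph{Key words:} Coxeter group, $c$-sortable word, green mutation, torsion class, tilting
\end{abstract}
\maketitle

\section{Introduction}

Keller \cite{Kel} colours the vertices of a mutated quiver green or red, according to the arrows joining them to a set of frozen vertices. A mutation sequence is green if it mutates at green vertices only. Reading's $c$-sortable words \cite{R} come from Coxeter groups, where they link clusters with noncrossing partitions. Qiu connected the two notions through tilting. His main theorem \cite[Theorem~4.1]{Q} appears below as Theorem~\ref{thm:main}. Its consequences are summarized as follows (see \S\S\,2--3 for the notation).

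\begin{theorem}[{\cite[Theorem~1.2]{Q}}]\label{thm:intro}
Let $Q$ be an acyclic quiver and $c$ an admissible Coxeter element. The letters of any $c$-sortable word $w$ form a green mutation sequence. Moreover:
\begin{itemize}
\item $w\mapsto\T_w$ is a bijection from $c$-sortable words to finite torsion classes in $\h_Q$;
\item the inversions of $w$ correspond bijectively to the indecomposables in $\T_w$;
\item the descents of $w$ correspond bijectively to the red vertices;
\item the cover reflections of $w$ correspond bijectively to the red simples of $\h_w$.
\end{itemize}
\end{theorem}

The proof in \cite{Q} first interprets arbitrary green sequences in the derived category. That step uses the cluster category of the principal extension of $Q$ and the comparison of Ext-quivers with coloured quivers due to King--Qiu \cite{KQ}. A second induction then treats sortable words.

Parts of the theorem can be reached in other ways. Reading--Speyer \cite{RS2} obtain $\mathbf c$-vectors and exchange matrices from their Cambrian framework, which is built on the structure theory in \cite{RS1}. Speyer--Thomas \cite{ST} describe $\mathbf c$-vectors by exceptional sequences, using results of Hubery and of Buan--Reiten--Thomas. The bijection with torsion classes is due to Ingalls--Thomas \cite{IT} in Dynkin type and to Amiot--Iyama--Reiten--Todorov \cite{AIRT} in general. Thomas \cite{T} proves that bijection in an elementary way with reflection functors.

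Our proof uses none of these results. It rests on two statements, each checked on a single mutation.
\begin{itemize}
\item The mutated quiver is given by $b_{ij}=-(\gamma_i,\gamma_j)$ for $i\prec j$, with explicit roots $\gamma_j$ and an explicit order $\prec$ (Lemma~\ref{lem:quiver}). This proves greenness without any representation theory or sign-coherence theorem.
\item The simple at which we tilt has no extensions into any simple used or skipped earlier (Lemma~\ref{lem:heart}). This one vanishing gives the indecomposables of $\T_w$, the bijection and the descents.
\end{itemize}
The only quoted inputs are textbook facts on roots and the general facts on tilting needed to define $\h_w$. They are listed in \S\,2. Qiu's theorem on arbitrary green sequences \cite[Theorem~1.1]{Q} is no longer needed, but we give a short independent proof of it in Appendix~\ref{app}.

Several ingredients are known. Our queue is Reading's recursion \cite[Lemmas~2.4 and~2.5]{R} written out, and the rule $(*)$ in Corollary~\ref{cor:bij} is the case distinction used in \cite{IT,Q,T}. The $\gamma_j$ are the skip roots of \cite[\S\,5]{RS1}, where they are related to cover reflections; they are shown to be $\mathbf c$-vectors in \cite{RS2}. That the symmetric form on $\mathbf c$-vectors gives the exchange matrix up to signs is in \cite{RS2,Se,ST}. The computation in Lemma~\ref{lem:heart} is the usual mutation of an exceptional sequence, cf.\ \cite[\S\,4]{ST} and \cite[Corollary~5.5]{KQ}. Our contribution is to observe that, once the vertices are ordered by the queue, the two statements above carry their own inductions and imply everything else.

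One correction is necessary. In \cite[Theorem~4.1, $2^\circ$]{Q} the identity $s_j^w\,w=w\,s_j$ is asserted for all vertices $j$. This is false already in type $A_2$ (Remark~\ref{rem:false}). We prove it in every case in which it is true, and these cases include all red vertices. The rest of that theorem, and all of Theorem~\ref{thm:intro}, are proved as stated. Our orientation conventions are those of \cite{Q}.

\section{Preliminaries}

Let $\kk$ be an algebraically closed field and $Q$ a finite acyclic quiver. Number its vertices $Q_0=\{1,\dots,n\}$ so that $c=s_1\cdots s_n$. Admissibility of $c$ means that $i<j$ for every arrow $i\to j$. For $i\ne j$, let $a_{ij}=a_{ji}$ be the number of arrows between $i$ and $j$.

Let $\h_Q$ be the hereditary category of finite dimensional representations of $Q$, and $\mathcal D(Q)$ its bounded derived category. We write $\Hom^p(X,Y)=\Hom(X,Y[p])$, and $[X]\in\mathbb Z^{Q_0}$ for the class of $X$. The simple representation at $i$ has class $\alpha_i$, and the dimension of $\Ext^1$ from it to the simple at $j$ is the number of arrows $i\to j$. The Euler form is $\langle [X],[Y]\rangle=\sum_p(-1)^p\dim\Hom^p(X,Y)$. Its symmetrization satisfies $(\alpha_i,\alpha_i)=2$ and $(\alpha_i,\alpha_j)=-a_{ij}$.

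\subsection{Words in the Coxeter group}

When $(\beta,\beta)=2$, put $s_\beta(x)=x-(\beta,x)\beta$. The reflections $s_i=s_{\alpha_i}$ generate the Coxeter group $W$, which preserves $(-,-)$. The roots are the vectors $u\alpha_i$ with $u\in W$, and $s_{u\alpha_i}=us_iu^{-1}$. We write $s_X=s_{[X]}$.

An \emph{inversion} of $w$ is a reflection $t$ with $l(tw)<l(w)$. A \emph{descent} is an $s_j$ with $l(ws_j)<l(w)$, and then $ws_jw^{-1}$ is a \emph{cover reflection}. These form the sets $\Inv(w)$, $\Des(w)$ and $\Cov(w)$. For a word $w=s_{k_1}\cdots s_{k_m}$ put
\[
\beta_t=s_{k_1}\cdots s_{k_{t-1}}\alpha_{k_t}\qquad(1\le t\le m).
\]
We use the following standard facts \cite[\S\S\,1.4, 4.2]{BB}. Every root is positive or negative, and $s_j\in\Des(w)$ if and only if $w\alpha_j<0$. So a word is reduced if and only if all its $\beta_t$ are positive. In that case the $s_{\beta_t}$ are distinct and form $\Inv(w)$. All reduced words for an element use the same set of letters.

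A \emph{$c$-sortable word} is a reduced word $c^{(0)}c^{(1)}\cdots c^{(r)}$, where the $c^{(p)}$ are subwords of $c$ and each letter of $c^{(p+1)}$ occurs in $c^{(p)}$. We rephrase this.

\begin{definition}
Start with the empty word and the queue $(1,\dots,n)$. A \emph{move} takes the head $k$ of the queue and either
\begin{itemize}
\item \emph{plays} it: $s_k$ is appended to the word and $k$ goes to the back of the queue; or
\item \emph{drops} it: $k$ leaves the queue for good.
\end{itemize}
A \emph{run} is a finite sequence of moves. It is \emph{complete} if it empties the queue, and \emph{reduced} if its word is reduced.
\end{definition}

One pass through the queue spells a subword of $c$, and exactly the letters of that subword survive to the next pass. So the $c$-sortable words are the words of the complete reduced runs.

An element $w\in W$ comes from at most one such run. Indeed, suppose two runs for $w$ first differ when the word is $u$ and the head is $k$. Then $u^{-1}w$ has a reduced word containing $s_k$ and another avoiding it, which is impossible. We therefore identify a $c$-sortable word with its run and with its element of $W$.

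At any stage of a run, let $u$ be the current word. If $j$ has been dropped, let $u_j$ be the word at the moment it was dropped. Otherwise let $u_j=u$. Put
\[
\gamma_j=u_j\alpha_j .
\]
Order the vertices by $\prec$: first the dropped ones, in order of dropping, and then the queue, from head to back. Dropping changes neither $\prec$ nor any $\gamma_j$. Playing $k$ makes $k$ the last vertex, and the new roots are
\begin{equation}\label{eq:roots}
\gamma_k'=-\gamma_k,\qquad
\gamma_j'=\gamma_j+a_{kj}\gamma_k\quad(j\succ k),\qquad
\gamma_x'=\gamma_x\quad(x\prec k),
\end{equation}
where $\prec$ is the order before the move. When the $t$-th letter $k$ is about to be played, $\gamma_k=\beta_t$.

\subsection{Torsion pairs and tilting}\label{sec:tilt}

A \emph{heart} is the heart of a bounded t-structure on $\mathcal D(Q)$. It is \emph{finite} if it is a length category with finitely many simples. Non-isomorphic simples $S,S'$ of a heart satisfy
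\begin{equation}\label{eq:schur}
\Hom^{\le0}(S,S')=0,\qquad \Hom^{\le0}(S,S)=\kk\cdot\mathrm{id}.
\end{equation}

Let $(\T,\F)$ be a torsion pair in a heart $\h$, with torsion class $\T$. Its \emph{backward tilt} \cite{HRS} is the heart
\[
\h^\flat=\{X\mid H^0X\in\F,\ H^1X\in\T,\ H^pX=0\text{ for }p\ne0,1\},
\]
where $H^p$ is cohomology with respect to $\h$. We have $\T=\h\cap\h^\flat[1]$. The pair $(\F,\T[-1])$ is a torsion pair in $\h^\flat$, so each simple of $\h^\flat$ lies in $\F$ or in $\T[-1]$. Conversely, a heart whose objects have cohomology only in degrees $0$ and $1$ is a backward tilt of $\h$ (see \cite[\S\,3]{KQ}). A torsion class $\T$ is \emph{finite} if its set $\Ind\T$ of indecomposables, up to isomorphism, is finite.

Let $\h$ be a finite heart with simples $S_1,\dots,S_n$, and let $S=S_k$ be \emph{rigid}, that is, $\Ext^1(S,S)=0$. The \emph{tilt at $S$} is the backward tilt for the torsion pair $(\add S,S^\perp)$. In any triangulated category it is again a finite heart \cite[Proposition~5.4]{KQ}, with simples
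\begin{equation}\label{eq:tilt}
S_k'=S[-1],\qquad
S_j'=\operatorname{Cone}\bigl(S[-1]\otimes\Ext^1(S,S_j)\xrightarrow{\ \mathrm{ev}\ }S_j\bigr)\quad(j\ne k).
\end{equation}

\begin{lemma}\label{lem:step}
Let $\h$ be a finite heart which is the backward tilt of $\h_Q$ for $(\T,\F)$, and let $S\in\F$ be a rigid simple of $\h$. Then the tilt $\h'$ of $\h$ at $S$ is a backward tilt of $\h_Q$. Its torsion class $\T'$ consists of the modules $M$ admitting an exact sequence $0\to N\to M\to S^{a}\to0$ with $N\in\T$ and $a\ge0$.
\end{lemma}

\begin{proof}
Objects of $\h'$ are built by extensions from $\h$ and $S[-1]$, so their ordinary cohomology lies in degrees $0$ and $1$. The torsion class $\T'=\h_Q\cap\h'[1]$ contains $S$. It contains $\T$ because $\T[-1]\subset S^\perp$, and so it contains all such $M$. Conversely, let $M\in\T'$ have $\T$-torsion part $N$. Then $M/N\in\F\cap\T'\subset\h\cap\h'[1]=\add S$.
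\end{proof}

Given a sequence of vertices $\s=k_1\dots k_m$, start from $\h_Q$ and tilt in turn at the simples labelled $k_1,\dots,k_m$, labelling the new simples by \eqref{eq:tilt}. We will check that these simples are rigid as we go. The result is a path of hearts $\Path(\s)$, ending at a heart $\h_\s$ with simples $S_j^\s$. Let $T_t$ be the simple at which the $t$-th tilt is made, and put
\[
\supp\Path(\s)=\{T_1,\dots,T_m\},\qquad \T_\s=\h_Q\cap\h_\s[1].
\]
For a word, we use the same notation with the word in place of its sequence of letters.

\section{Green mutation}

In this section we compute the quiver and the heart along a run. Playing $k$ mutates and tilts at $k$, while dropping leaves both unchanged.

\subsection{The mutated quiver}

The \emph{principal extension} $\Qpe$ is $Q$ with a frozen vertex $\bar\imath$ and an arrow $\bar\imath\to i$ added for each $i\in Q_0$. \emph{Mutation} at $k\in Q_0$ adds an arrow $i\to j$ for each path $i\to k\to j$, reverses the arrows at $k$, and cancels $2$-cycles. In a quiver obtained from $\Qpe$ by mutations, let $b_{ij}$ be the number of arrows $i\to j$ minus the number of arrows $j\to i$.

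A vertex $j\in Q_0$ is \emph{green} if $b_{\bar\imath j}\ge0$ for all $i$, and \emph{red} if $b_{\bar\imath j}\le0$ for all $i$. The simple labelled $j$ is given the colour of $j$. A \emph{green mutation sequence} starts at $\Qpe$ and mutates at a green vertex at each step.

We treat the frozen vertices as having been dropped before the run begins. Thus they come first in $\prec$, the word $u_{\bar\imath}$ is empty, and $\gamma_{\bar\imath}=\alpha_{\bar\imath}$ is a new basis vector. Extend $(-,-)$ to the symmetrized Euler form of $\Qpe$, so that $(\alpha_{\bar\imath},\alpha_j)=-\delta_{ij}$ for $j\in Q_0$.

\begin{lemma}\label{lem:quiver}
At every stage of a reduced run,
\begin{equation}\label{eq:b}
b_{ij}=-(\gamma_i,\gamma_j)\qquad\text{for all vertices } i\prec j\text{ of }\Qpe .
\end{equation}
In particular $\gamma_j=\sum_i b_{\bar\imath j}\,\alpha_i$ for $j\in Q_0$. So $j$ is green exactly when $\gamma_j>0$, and red exactly when $\gamma_j<0$.
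\end{lemma}

\begin{proof}
The formula holds at the start, and dropping does not affect it. Suppose it holds when the word is $u$, and that the head $k$ is then played. For $i\prec j$ in the queue, $(\gamma_i,\gamma_j)=(\alpha_i,\alpha_j)$, so \eqref{eq:b} says $b_{ij}=a_{ij}$. In particular $b_{kj}=a_{kj}\ge0$ for $j\succ k$.

For $x\prec k$, write $u=u_xv$. The word $vs_k$ is reduced and avoids the letter $x$. Hence $v\alpha_k$ is a non-negative combination of simple roots other than $\alpha_x$, and
\[
b_{xk}=-(\alpha_x,v\alpha_k)\ge0 .
\]

So arrows into $k$ come only from vertices $x\prec k$, and arrows out of $k$ go only to vertices $j\succ k$. The mutation at $k$ therefore makes only the following changes:
\[
b'_{xj}=b_{xj}+a_{kj}b_{xk},\qquad b'_{xk}=-b_{xk},\qquad b'_{jk}=a_{kj}\qquad(x\prec k\prec j).
\]
The first two agree with \eqref{eq:roots}. The third is what \eqref{eq:b} requires now that $k$ is at the back of the queue.
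\end{proof}

\subsection{The tilted heart}

\begin{lemma}\label{lem:heart}
Along any run, every tilt is made at a rigid simple. At every stage, the simples $S_j$ of the current heart satisfy the following.
\begin{enumerate}
\item $[S_j]=\gamma_j$, and if $j$ has been dropped then $S_j$ has not changed since.
\item Let $i,j$ be in the queue. If $i\prec j$, then $\Hom^{>0}(S_i,S_j)$ is $\kk^{a_{ij}}$, placed in degree $1$. If $i\succeq j$, it is zero.
\item Let $E$ be the simple attached to the head at this stage or at an earlier one. Then $\Hom^{>0}(S_j,E)=0$ for all $j$ in the queue.
\end{enumerate}
\end{lemma}

\begin{proof}
For the present head, $3^\circ$ is a special case of $2^\circ$. So all three statements hold at the start, and dropping preserves them.

Suppose the head $k$ is played. Then $S=S_k$ is rigid by $2^\circ$. For a dropped vertex $x$, we have $\Ext^1(S,S_x)=0$ by $1^\circ$ and $3^\circ$, so $S_x'=S_x$. For $j\succ k$, formula \eqref{eq:tilt} gives a triangle
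\begin{equation}\label{eq:tri}
S^{a_{kj}}[-1]\xrightarrow{\ \mathrm{ev}\ }S_j\longrightarrow S_j'\longrightarrow S^{a_{kj}} .
\end{equation}
Comparing with \eqref{eq:roots} proves $1^\circ$. The condition $\Hom^{>0}(-,E)=0$ is preserved by extensions and by $[-1]$, so $3^\circ$ persists for all previous heads.

It remains to prove $2^\circ$. Let $i,j\succ k$. By \eqref{eq:schur} and the inductive hypothesis, $\Hom^\bullet(S,S)=\kk$, $\Hom^\bullet(S_j,S)=0$, and $\Hom^\bullet(S,S_j)$ is concentrated in degree $1$. So $\Hom^\bullet(S,\mathrm{ev})$ is an isomorphism, and $\Hom^\bullet(S,S_j')=0$. The triangles \eqref{eq:tri} now give
\begin{gather*}
\Hom^\bullet(S_i',S_j')\cong\Hom^\bullet(S_i,S_j')\cong\Hom^\bullet(S_i,S_j),\\
\Hom^\bullet(S_j',S[-1])\cong\Hom^\bullet(S^{a_{kj}},S[-1]).
\end{gather*}
The last space is $\kk^{a_{kj}}$ in degree $1$. Since $S_k'=S[-1]$ and $k$ is now last, this proves $2^\circ$.
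\end{proof}

\section{C-sortable words}

Let $w=s_{k_1}\cdots s_{k_m}$ be a $c$-sortable word. From now on $u_j$ and $\gamma_j$ refer to the end of its run. Write $w=u_jv_j$, so that $v_j$ is the part of $w$ after the first skipped occurrence of $s_j$ in $ccc\cdots$. Let $s_j^w$ be the reflection of the simple $S_j^w$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $w$ be a $c$-sortable word.
\begin{enumerate}
\item The sequence $k_1\dots k_m$ is a green mutation sequence, and $\h_w$ is a backward tilt of $\h_Q$. A vertex $j$ is green if and only if $S_j^w\in\h_Q$, and red if and only if $S_j^w\in\h_Q[-1]$.
\item For every $j\in Q_0$ we have $s_j^w\,u_j=u_j\,s_j$. The identity
\begin{equation}\label{eq:main}
s_j^w\,w=w\,s_j
\end{equation}
holds if and only if no letter of $v_j$ is adjacent to $j$ in $Q$. It holds for every red vertex $j$.
\item $\Ind\T_w=\supp\Path(w)$, and $[T_t]=\beta_t$ for all $t$.
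\end{enumerate}
\end{theorem}

\begin{proof}
When the $t$-th letter is played, its root is $\beta_t>0$. So it is green by Lemma~\ref{lem:quiver}, and $[T_t]=\beta_t$ by Lemma~\ref{lem:heart}.

We claim that the heart after $t$ tilts is a backward tilt of $\h_Q$ with torsion class $\add(T_1\oplus\dots\oplus T_t)$. This is clear for $t=0$. Assume it for $t-1$. The simple $T_t$ has positive class, so it lies in the torsion-free class, and Lemma~\ref{lem:step} applies. The exact sequences in that lemma split, because $\Ext^1(T_t,T_p)=0$ for $p<t$ by $3^\circ$ of Lemma~\ref{lem:heart}. This proves the claim, and with it $3^\circ$. It also shows that $S_j^w$ lies in $\h_Q$ or in $\h_Q[-1]$, according to the sign of its class $\gamma_j$. With Lemma~\ref{lem:quiver}, this gives $1^\circ$.

The first identity in $2^\circ$ follows from $[S_j^w]=u_j\alpha_j$. Hence \eqref{eq:main} is equivalent to $s_jv_j=v_js_j$, that is, to $v_j\alpha_j=\pm\alpha_j$. Since $v_j$ avoids $s_j$, the coefficient of $\alpha_j$ in $v_j\alpha_j$ is $1$. So \eqref{eq:main} is equivalent to $w\alpha_j=\gamma_j$. Let $r=l(u_j)$. Appending the letters of $v_j$ one at a time gives
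\begin{equation}\label{eq:sum}
w\alpha_j=\gamma_j+\sum_{t>r}a_{k_tj}\,\beta_t .
\end{equation}
All the $\beta_t$ are positive, so the stated criterion follows.

Finally let $j$ be red, put $S=S_j^w$, and let $t>r$. Then $S$ and $T_t$ are distinct simples of the heart before the $t$-th tilt, so there are no morphisms of degree $\le0$ between them. We have $\Hom^{>0}(T_t,S)=0$ by $3^\circ$ of Lemma~\ref{lem:heart}. We also have $\Hom^{>0}(S,T_t)=\Ext^{>1}(S[1],T_t)=0$, since $S[1]$ and $T_t$ lie in the hereditary category $\h_Q$. Thus $(\gamma_j,\beta_t)=0$ for all $t>r$, and
\[
w\alpha_j=s_{\beta_m}\cdots s_{\beta_{r+1}}u_j\alpha_j=\gamma_j. \qedhere
\]
\end{proof}

\begin{remark}\label{rem:false}
Take $Q\colon1\to2$ and $w=s_2$, and let $S_1,S_2$ be the simple representations. As $\Ext^1(S_2,S_1)=0$, the simples of $\h_w$ are $S_1$ and $S_2[-1]$. Hence $s_1^w\,w=s_1s_2\ne s_2s_1=w\,s_1$. So \eqref{eq:main} cannot be asserted for all $j$, as it is in \cite{Q}. The induction there deletes a vertex that does not occur in $w$, and does not check the identity at that vertex.
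\end{remark}

\subsection{Consequences}

The next two corollaries complete the proof of Theorem~\ref{thm:intro}.

\begin{corollary}\label{cor:bij}
The map $w\mapsto\T_w$ is a bijection from $c$-sortable words to finite torsion classes in $\h_Q$.
\end{corollary}

\begin{proof}
Each $\T_w$ is finite by Theorem~\ref{thm:main}. Given a finite torsion class $\T$, consider the rule
\begin{equation}
\text{play the head if its simple lies in $\T$, and drop it otherwise.}\tag{$*$}
\end{equation}
The run of $w$ obeys $(*)$ for $\T=\T_w$. Indeed, the played simples lie in $\T_w$. The dropped simples survive in $\h_w$, so they do not lie in $\T_w\subset\h_w[1]$. Hence $\T_w$ determines $w$.

Now follow $(*)$ for an arbitrary finite $\T$. The played simples are indecomposables in $\T$, so their classes $\beta_t$ are positive. The word therefore stays reduced, and the played simples are pairwise non-isomorphic. As $\T$ is finite, the process stops. It yields a $c$-sortable word $w$ such that $\T_w\subset\T$ and no simple of $\h_w$ lies in $\T$.

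Suppose $\T_w\ne\T$, and let $\F_w$ be the torsion-free class of $\T_w$. The torsion-free quotient of a module in $\T\setminus\T_w$ is a nonzero $M\in\T\cap\F_w$. Choose an exact sequence $0\to K\to M\to S\to0$ in $\h_w$ with $S$ simple. Since $\F_w$ is a torsion class in $\h_w$, the object $S$ is a module. Taking cohomology gives an exact sequence of modules
\[
M\to S\to H^1K\to0,\qquad H^1K\in\T_w .
\]
Thus $S\in\T$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:des}
For a $c$-sortable word $w$ we have, without repetitions,
\[
\Inv(w)=\{s_T\mid T\in\Ind\T_w\},\quad
\Des(w)=\{s_j\mid j\text{ red}\},\quad
\Cov(w)=\{s_j^w\mid j\text{ red}\}.
\]
\end{corollary}

\begin{proof}
The first formula follows from $3^\circ$ of Theorem~\ref{thm:main}. If $j$ is green, then $w\alpha_j>0$ by \eqref{eq:sum}. If $j$ is red, then $w\alpha_j=\gamma_j<0$ and $ws_jw^{-1}=s_j^w$.
\end{proof}

\begin{remark}
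For a Dynkin quiver every torsion class is finite. So every backward tilt of $\h_Q$ is $\h_w$ for a unique $w$, and the $c$-sortable words, ordered by prefixes, form a spanning tree of the graph of simple tilts between these hearts. Also, Reading's noncrossing partition $\mathrm{nc}_c(w)$ is a product of the cover reflections of $w$, and its rank is their number \cite[\S\,6]{R}. By Corollary~\ref{cor:des}, the factors are the $s_j^w$ with $j$ red.
\end{remark}

\section{Example: a run in type $A_3$}

Take $Q\colon2\leftarrow1\to3$ and $w=s_1s_2s_1$. The run is as follows.
\[
\begin{array}{llccc}
\toprule
\text{move}&\text{queue}&\gamma_1&\gamma_2&\gamma_3\\
\midrule
&(1,2,3)&\alpha_1&\alpha_2&\alpha_3\\
\text{play }1&(2,3,1)&-\alpha_1&\alpha_1+\alpha_2&\alpha_1+\alpha_3\\
\text{play }2,\ \text{drop }3&(1,2)&\alpha_2&-\alpha_1-\alpha_2&\alpha_1+\alpha_3\\
\text{play }1,\ \text{drop }2,\ \text{drop }1&\emptyset&-\alpha_2&-\alpha_1&\alpha_1+\alpha_3\\
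\bottomrule
\end{array}
\]
The final order is $3\prec2\prec1$, and \eqref{eq:b} gives the oriented cycle $3\to2\to1\to3$. The indecomposables of $\T_w$ have classes $\alpha_1$, $\alpha_1+\alpha_2$ and $\alpha_2$. The red vertices $1$ and $2$ give the descents. This agrees with \cite[Table~1]{Q}. The letter $1$ is played after its neighbour $3$ is dropped, so $w\alpha_3=\gamma_3+\alpha_2$, and \eqref{eq:main} fails at the green vertex $3$.

\appendix
\section{Arbitrary green sequences}\label{app}

Nothing above depends on this appendix. Here we reprove \cite[Theorem~1.1]{Q} without cluster categories. The two lemmas are known by other arguments \cite{KQ,ST}, and the use of a skew form to encode mutation follows \cite{RS2}.

\begin{lemma}\label{lem:rigid}
If a backward tilt $\h$ of $\h_Q$ is finite, then each of its simples $S$ is rigid, and $\langle[S],[S]\rangle=1$.
\end{lemma}

\begin{proof}
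Write $S=M[-d]$, with $M$ a module and $d\in\{0,1\}$. An object lies in $\h$ if and only if it has no morphisms of negative degree to or from the simples of $\h$, as one sees from its highest and lowest $\h$-cohomology. For a module $N$, the condition $N[-d]\in\h$ is thus the vanishing of some $\Hom$ spaces between $N$ and finitely many fixed modules. So it is an open condition on representations of dimension vector $[M]$.

The classes of the simples of $\h$ are linearly independent, so any object of $\h$ of class $[S]$ is isomorphic to $S$. Hence the orbit of $M$ is open. Its codimension is $\dim\Ext^1(M,M)$ \cite[\S\,3]{CB}, so $S$ is rigid. The last claim follows from \eqref{eq:schur}.
\end{proof}

Let $\omega(x,y)=\langle y,x\rangle-\langle x,y\rangle$, using the Euler form of $\Qpe$, and write $[b]_+=\max(b,0)$.

\begin{lemma}\label{lem:dict}
Let $\s$ be a green mutation sequence. Then $\h_\s$ is a finite backward tilt of $\h_Q$. Put $\epsilon_j=[S_j^\s]$ for $j\in Q_0$, and $\epsilon_{\bar\imath}=\alpha_{\bar\imath}$. Then the mutated quiver has $b_{ij}=\omega(\epsilon_i,\epsilon_j)$ for all vertices $i,j$. In particular $[S_j^\s]=\sum_i b_{\bar\imath j}\,\alpha_i$.
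\end{lemma}

\begin{proof}
This is clear for the empty sequence. Assume it for $\s$, drop the superscripts, and let $k$ be green. Then $S_k$ is a rigid module, so the tilt at $S_k$ is a backward tilt of $\h_Q$ by Lemma~\ref{lem:step}.

For $j\in Q_0\setminus\{k\}$, let $e,f,g$ be the dimensions of $\Hom^1(S_k,S_j)$, $\Hom^2(S_k,S_j)$ and $\Hom^1(S_j,S_k)$. By \eqref{eq:schur} and heredity there are no other morphisms between these two simples. Also $f=0$ if $S_j\in\h_Q$, and $g=0$ if $S_j\in\h_Q[-1]$. Thus $b_{kj}=e-f-g$ and $fg=0$. The new simple has class $\epsilon_j'=\epsilon_j+e\,\epsilon_k$, so Lemma~\ref{lem:rigid} gives
\[
1=\langle\epsilon_j',\epsilon_j'\rangle=1+e(f-g).
\]
Hence $e=0$ or $f=g=0$. In both cases $e=[b_{kj}]_+$.

So $\epsilon_k'=-\epsilon_k$ and $\epsilon_j'=\epsilon_j+[b_{kj}]_+\epsilon_k$ for $j\ne k$. This holds for frozen $j$ too, since $k$ is green. For $i,j\ne k$ we obtain
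\[
\omega(\epsilon_k',\epsilon_j')=-b_{kj},\qquad
\omega(\epsilon_i',\epsilon_j')=b_{ij}+b_{ik}[b_{kj}]_++[-b_{ik}]_+b_{kj},
\]
which is the rule for mutation at $k$.
\end{proof}

Write $\h\ge\h_Q[-1]$ if the objects of $\h$ have no cohomology in degrees above $1$. A green sequence is \emph{maximal} if it leaves every vertex red.

\begin{theorem}[{\cite[Theorem~1.1]{Q}}]
A sequence $\s$ is green if and only if $\h\ge\h_Q[-1]$ for every heart $\h$ on $\Path(\s)$. For a green sequence $\s$:
\begin{enumerate}
\item $\h_\s$ is a backward tilt of $\h_Q$, and $j$ is green or red according as $S_j^\s$ lies in $\h_Q$ or in $\h_Q[-1]$.
\item $\s$ is maximal if and only if $\h_\s=\h_Q[-1]$. In that case the unfrozen part of the mutated quiver is isomorphic to $Q$.
\item The objects $S_j^\s[1]$ with $j$ red are the simples of a wide subcategory $\mathcal W$ of $\h_Q$. It consists of those $M\in\T_\s$ such that every map $X\to M$ with $X\in\T_\s$ has its kernel in $\T_\s$.
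\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:dict} gives $1^\circ$ and the forward direction of the first claim. Conversely, the first non-green step of a sequence tilts at a simple in $\h_Q[-1]$, and so creates a simple in $\h_Q[-2]$.

All simples of $\h_\s$ lie in $\h_Q[-1]$ exactly when $\h_\s=\h_Q[-1]$. In that case the $\epsilon_j$ are the $-\alpha_i$ in some order, and Lemma~\ref{lem:dict} identifies the quiver. This proves $2^\circ$.

For $3^\circ$, let $\mathcal W$ be the Serre subcategory of $\h_\s[1]$ generated by the given simples. It lies in $\T_\s\subset\h_Q$. Short exact sequences in a heart are the triangles with all terms in it, so $\mathcal W$ is wide in $\h_Q$. Note that $\T_\s$ is closed under subobjects in $\h_\s[1]$. If $M\in\mathcal W$ and $X\in\T_\s$, then the kernel, image and cokernel in $\h_\s[1]$ of a map $X\to M$ all lie in $\T_\s$. They therefore agree with those in $\h_Q$, and $M$ has the kernel property.

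Conversely, let $M\in\T_\s$ have the kernel property, and let $X\subset M$ in $\h_\s[1]$. The module $H^{-1}(M/X)=\ker(X\to M)$ is both torsion-free and torsion, hence zero. So all quotients of $M$ in $\h_\s[1]$ lie in $\T_\s$. The same then holds for its composition factors, and $M\in\mathcal W$.
\end{proof}

\end{document}
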